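\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}

\title{KMS bundles of gauge actions and graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper determines the bundles of KMS simplices that occur for generalized gauge actions on vertex corners of simple graph $C^*$-algebras. For the gauge action and an infinite strongly connected digraph of entropy $h$, every proper simplex bundle with range $[h,\infty)$ occurs. The degrees can be bounded by $\lceil e^h\rceil$, and the graph can be taken undirected when $e^h>3/\sqrt2$. Both bounds are sharp.
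\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The gauge action on the $C^*$-algebra of an infinite graph is a very explicit flow, and yet its KMS states can depend on the inverse temperature in a highly irregular way. For every $h>0$, Thomsen constructed in \cite{Th1} a strongly connected row-finite digraph $\Gamma$ such that the gauge action on a corner $P_{v_0}C^*(\Gamma)P_{v_0}$ has $\beta$-KMS states exactly when $\beta\geq h$, and no two of the simplices are affinely homeomorphic. These simplices are of a special kind. One fixes compact metric spaces $X_k$ and intervals $I_k$, and the simplex at $\beta$ consists of the probability measures on the one-point compactification of the disjoint union of those $X_k$ for which $\beta\in I_k$; see Theorems 9.7 and 9.8 in \cite{Th1}. The digraphs have unbounded out-degrees, and $v_0$ receives infinitely many arrows.

Our purpose is to go from such examples to a classification. The natural invariant is the \emph{KMS bundle}, which records all the simplices together with the way they fit together topologically. It is always a proper simplex bundle in the sense of Elliott and Thomsen, \cite{ET}, and its \emph{range} is the set of inverse temperatures. We prove the following.

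\begin{itemize}
\item For each $h>0$, \emph{every} proper simplex bundle with range $[h,\infty)$ is the KMS bundle of the gauge action on a corner of the $C^*$-algebra of a strongly connected digraph. The digraph can be chosen without multiple arrows and with in- and out-degrees at most $\lceil e^h\rceil$, which is the smallest possible bound. No other non-empty bundles arise from infinite strongly connected digraphs. See Theorems \ref{directed} and \ref{gauge}.
\item When $e^h>3/\sqrt2$, every such bundle arises from an \emph{undirected} graph with degrees at most $\lceil e^h\rceil$. When $e^h\leq 3/\sqrt2$, the simplices of an undirected graph have at most three extreme points. See Theorem \ref{undirected} and Proposition \ref{sharp}.
\item We list the KMS bundles of all generalized gauge actions on vertex corners of simple graph $C^*$-algebras, and those of generalized gauge actions on any given UHF algebra. See Theorems \ref{general} and \ref{UHF}.
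\end{itemize}

For instance, there is a single undirected graph of maximal degree $3$ for which each metrizable Choquet simplex is the simplex of $\beta$-KMS states for a dense set of $\beta\geq \log 3$; see Corollary \ref{universal}.

When arbitrary flows are allowed, the realization problem is well understood. Building on work of Bratteli, Elliott and Kishimoto, \cite{BEK}, it was shown in \cite{ET} and \cite{EST} that every proper simplex bundle with the correct fibre over $0$ occurs on any infinite-dimensional unital simple AF-algebra, and on any unital UCT Kirchberg algebra with torsion-free $K_1$. See \cite{ES} and \cite{N} for other algebras. The flows in \cite{ET} and \cite{EST} come from dual actions on crossed products and are transported by classification theorems, so they do not come with a graph. For generalized gauge actions the closest work we know, besides \cite{Th1}, is \cite{Th2}. There the method of \cite{Th1}, again with countably many faces switched on over intervals, is carried over to UHF algebras.

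In terms of matrices, the first two items say that the normalized positive solutions of $A\psi=\lambda\psi$ can depend on $\lambda$ in any way compatible with compactness and the lattice property. This is so even for symmetric $0$-$1$ matrices with at most three ones in each row. It bears on the question of Picardello and Woess, \cite{PW}, about stability of the Martin boundary in the spectral parameter. Few unstable examples are known; see \cite{I}, \cite{Th1} and the discussion in \cite{IKR}. Theorem \ref{markov} shows that the simplices of positive eigenfunctions can behave arbitrarily for reversible nearest neighbour walks whose transition probabilities are bounded below.

The sections have the following content.
\begin{itemize}
\item Section \ref{recap} collects the definitions and the results we use from \cite{Th1}.
\item Section \ref{limits} proves a version with a parameter of a theorem of Lazar and Lindenstrauss: every proper simplex bundle is an inverse limit of trivial bundles of finite-dimensional simplices.
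\item Section \ref{tools} approximates the bonding maps by polynomials that count paths in graphs of degree $3$.
\item Section \ref{digraphs} builds the strongly connected digraphs.
\item Section \ref{graphs} builds the undirected graphs. The point is that a long undirected path acts almost like an arrow.
\item Section \ref{reform} translates the results to KMS states and Markov chains.
\end{itemize}
An appendix supplies the finite graphs which fix the spectral radius in Section \ref{graphs}.

\section{Recap on gauge actions and simplex bundles}\label{recap}

\begin{defn}[\cite{ET}]
A \emph{proper simplex bundle} is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\R$ such that each fibre $S_\beta=\pi^{-1}(\beta)$ is a metrizable Choquet simplex or empty, and such that the space $\mathcal A(S)$ of continuous fibrewise affine functions $S\to\R$ separates points. The closed set $\pi(S)$ is its \emph{range}.
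\end{defn}

A \emph{morphism} is a continuous map which commutes with the projections and is affine on the fibres. Morphisms are proper and hence closed maps. In particular a bijective morphism is an isomorphism. The pairs $(\beta,\omega)$, where $\omega$ is a $\beta$-KMS state for a given flow on a unital separable $C^*$-algebra, form a proper simplex bundle, \cite{ET}. This is the KMS bundle of the flow.

Let $\Gamma$ be a countable digraph with vertex set $\Gamma_V$, source and range maps $s,r$, and adjacency matrix $A(\Gamma)$. The algebra $C^*(\Gamma)$ is generated by projections $P_v$ and partial isometries $S_a$, with the conventions of \cite{Th1}. A real function $F$ on the arrows, called a potential, defines the \emph{generalized gauge action} $S_a\mapsto e^{itF(a)}S_a$, $P_v\mapsto P_v$. The \emph{gauge action} is the case $F=1$. We fix a vertex $v_0$ and always restrict the flow to the \emph{vertex corner} $P_{v_0}C^*(\Gamma)P_{v_0}$.

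A strongly connected digraph has the entropy
$$
h(\Gamma)=\limsup_n \tfrac1n\log A(\Gamma)^n_{v_0,v_0}.
$$
When this is finite, $\Gamma$ is \emph{recurrent} if $\sum_n A(\Gamma)^n_{v_0,v_0}e^{-nh(\Gamma)}=\infty$ and \emph{transient} otherwise. If every vertex emits at most $d$ arrows, then
\begin{equation}\label{degbound}
h(\Gamma)\leq\log d .
\end{equation}
The algebra of an infinite strongly connected digraph is simple. The following statements are Theorem 2.3, Proposition 2.4 with the discussion preceding it, and Propositions 10.1 and 10.6 in \cite{Th1}.

\begin{thm}[Thomsen]\label{known}
Assume that $C^*(\Gamma)$ is simple and let $F$ be a potential.
\begin{itemize}
\item[a)] When $\Gamma$ is row-finite without sinks, the formula
$$
\omega(S_\mu S_\nu^*)=\delta_{\mu,\nu}\,e^{-\beta F(\mu)}\psi_{r(\mu)},
$$
for finite paths $\mu,\nu$ from $v_0$, gives an affine bijection between the $\beta$-KMS states $\omega$ and the vectors $\psi\geq0$ with $\psi_{v_0}=1$ and $\sum_{s(a)=v}e^{-\beta F(a)}\psi_{r(a)}=\psi_v$ for all $v$.
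\item[b)] The range of the KMS bundle is empty, a single non-zero number, a closed half-line not containing $0$, or $\R$. In the second case the KMS state is unique.
\item[c)] When $\Gamma$ is infinite and strongly connected and $F=1$, there is a $\beta$-KMS state if and only if $\beta\geq h(\Gamma)$. If $\Gamma$ is recurrent, there is only one for $\beta=h(\Gamma)$.
\end{itemize}
\end{thm}

If all vertices can be reached from $v_0$, the bijection in a) and its inverse are jointly continuous with $\beta$, as the formula shows. So for an infinite strongly connected row-finite digraph, the KMS bundle of the gauge action is
$$
H(\Gamma)=\left\{(\beta,\psi)\in\R\times[0,\infty)^{\Gamma_V}:\ \psi_{v_0}=1,\ A(\Gamma)\psi=e^\beta\psi\right\}
$$
with the product topology.

\section{Simplex bundles as inverse limits}\label{limits}

Let $\Delta_k$ be the set of probability vectors in $\R^k$, with extreme points $e_1,\dots,e_k$. We write $\|\cdot\|$ for the $\ell^1$-norm and for the corresponding operator norm, which is the largest norm of a column. A matrix is called \emph{stochastic} when its \emph{columns} are probability vectors. Such a matrix has norm $1$.

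Fix a non-empty closed set $J\subseteq\R$ and put $J_n=J\cap[-n,n]$. A \emph{stochastic system} over $J$ is a sequence $T=(T_n)_{n\geq0}$, where $T_n$ is a continuous map from $J$ to the stochastic $k_n\times k_{n+1}$ matrices and $k_0=1$. Set $T_{m,n}=T_m\cdots T_{n-1}$ and
$$
L(T)=\Big\{(\beta,x)\in J\times\prod_{n\geq0}\Delta_{k_n}:\ x_n=T_n(\beta)x_{n+1}\ \text{ for all } n\Big\}.
$$
An inverse limit of simplices is a simplex, \cite{J}, so $L(T)$ is a proper simplex bundle with range $J$. We show that there are no others. In this section $(S,\pi)$ is a proper simplex bundle with range $J$.

The first two lemmas are a standard approximate intertwining for inverse limits, cf. \cite{Br} and \cite{Th2}.

\begin{lemma}\label{straight}
Let $T$ be a stochastic system, let $c>0$, and let $q_n:S\to\Delta_{k_n}$ be continuous fibrewise affine maps such that
$$
\|q_n(s)-T_n(\pi(s))q_{n+1}(s)\|\leq c2^{-n}\quad\text{when }\pi(s)\in J_n .
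$$
There is a morphism $\Phi:S\to L(T)$ with $\|\Phi(s)_n-q_n(s)\|\leq c2^{1-n}$ when $\pi(s)\in J_n$.
\end{lemma}
\begin{proof}
Put $\Phi(s)_n=\lim_m T_{n,m}(\pi(s))q_m(s)$. The terms number $m$ and $m+1$ differ by at most $c2^{-m}$ over $J_m$. So the limit exists uniformly on compact sets and has the stated properties.
\end{proof}

\begin{lemma}\label{perturb}
Let $T$ and $T'$ be stochastic systems with the same matrix sizes. If $\|T_n-T'_n\|\leq c2^{-n}$ on $J_n$ for some $c$ and all $n$, then $L(T)\simeq L(T')$.
\end{lemma}
\begin{proof}
Lemma \ref{straight}, applied to the coordinate maps, gives morphisms in both directions. Either composition moves the $n$'th coordinate by at most $c2^{2-n}$ over $J_n$. For two points $x,y$ in the same fibre, $\|x_n-y_n\|$ is non-decreasing in $n$. Hence both compositions are identity maps.
\end{proof}

Lazar and Lindenstrauss proved that every metrizable Choquet simplex is the inverse limit of a sequence of finite-dimensional simplices with surjective affine bonding maps; see the Corollary to Theorem 5.2 in \cite{LL}. We apply this in each fibre and patch the results. The patching uses the same idea as Cellina's approximate selection theorem, \cite{Ce}.

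\begin{lemma}\label{patch}
Let $p:S\to\R^N$ be continuous and fibrewise affine, let $K\subseteq J$ be compact and let $\epsilon>0$. There are a continuous fibrewise affine map $q:S\to\Delta_l$, for some $l$, and continuous maps $c_1,\dots,c_l$ from $J$ to the convex hull of $p(S)$ such that
\begin{itemize}
\item[a)] $\|p(s)-\sum_jq_j(s)c_j(\pi(s))\|\leq\epsilon$ when $\pi(s)\in K$, and
\item[b)] for all $\beta\in K$ and $y\in\Delta_l$ there is an $s\in S$ with $|\pi(s)-\beta|\leq\epsilon$ and $\|p(s)-\sum_jy_jc_j(\beta)\|\leq\epsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $t\in K$ and write $S_t$ as an inverse limit as in \cite{LL}. A space of continuous affine functions on $S_t$ which contains the constants and separates points is uniformly dense among all such functions. So there are a continuous affine surjection $q^t:S_t\to\Delta_{l_t}$ and an affine map $b$ with $\|p-b\circ q^t\|<\epsilon/2$ on $S_t$. Choose $s^t_j\in S_t$ with $q^t(s^t_j)=e_j$. Then
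\begin{equation}\label{local}
\Big\|p(s)-\sum_jq^t_j(s)p(s^t_j)\Big\|<\epsilon
\end{equation}
for $s\in S_t$. The restrictions to $S_t$ of the elements of $\mathcal A(S)$ are dense for the same reason. We first move $q^t$ slightly towards the barycentre, and then approximate all its coordinates but one. In this way we arrange that $q^t_j\in\mathcal A(S)$, that $\sum_jq_j^t=1$ on $S$, and that $q^t_j>0$ and \eqref{local} hold on $S_t$.

Write $B(t,r)$ for the open ball in $J$. Since $\pi$ is proper, there is an $r_t\in(0,\epsilon)$ such that $q^t_j>0$ and \eqref{local} hold over $B(t,3r_t)$. As $p(S_t)$ is convex, this implies
\begin{equation}\label{near}
\operatorname{dist}(p(s),p(S_t))<\epsilon\quad\text{when }\pi(s)\in B(t,3r_t).
\end{equation}

Cover $K$ by finitely many balls $U_i=B(t_i,r_{t_i})$, $1\leq i\leq m$, and write $q^i$, $s^i_j$, $r_i$ for the data at $t_i$. Add the set $U_0=J\setminus K$, with the single function $q^0_1=1$ and an arbitrary point $s^0_1\in S$. Let $\chi_0,\dots,\chi_m$ be a partition of unity on $J$ with $\operatorname{supp}\chi_i\subseteq U_i$. Choose continuous functions $\theta_i:J\to[0,1]$ which are $1$ on $\operatorname{supp}\chi_i$ and $0$ outside $U_i$. With the pairs $(i,j)$ as indices, put
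\begin{align*}
q_{ij}(s)&=\chi_i(\pi(s))\,q^i_j(s),\\
c_{ij}(\beta)&=\theta_i(\beta)p(s^i_j)+(1-\theta_i(\beta))\sum_{i'}\chi_{i'}(\beta)p(s^{i'}_1).
\end{align*}
The $q_{ij}$ are non-negative with sum $1$. Since $c_{ij}(\beta)=p(s^i_j)$ whenever $\chi_i(\beta)\neq0$, property a) follows from \eqref{local}.

Let $\beta\in K$. A convex combination of the $c_{ij}(\beta)$ is a convex combination of points $p(s^i_j)$ with $i\geq1$ and $\beta\in U_i$. Among these indices $i$, choose $i_0$ with the largest radius. Then $|t_i-t_{i_0}|<2r_{i_0}$ for all of them. By \eqref{near} each of the points $p(s^i_j)$ is within $\epsilon$ of the convex set $p(S_{t_{i_0}})$, and hence so is the combination. Since $|t_{i_0}-\beta|<\epsilon$, this proves b).
\end{proof}

\begin{thm}\label{inverse}
Every proper simplex bundle with range $J$ is isomorphic to $L(T)$ for some stochastic system $T$ over $J$.
\end{thm}
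\begin{proof}
By second countability there is a sequence $a_0,a_1,\dots$ in $\mathcal A(S)$ which separates points. Let $q_0=1$, and suppose that $q_0,\dots,q_n$ and $T_0,\dots,T_{n-1}$ have been defined. Choose $\epsilon_n\in(0,2^{-n}]$ such that
\begin{equation}\label{modulus}
\|T_{m,n}(\beta)-T_{m,n}(\beta')\|\leq2^{-n}
\end{equation}
when $m<n$, $\beta\in J_n$, $\beta'\in J$ and $|\beta-\beta'|\leq\epsilon_n$. Apply Lemma \ref{patch} to $p=(q_n,a_0,\dots,a_n)$, $K=J_n$ and $\epsilon_n$. Let $q_{n+1}$ be the resulting map $q$, and let the $j$'th column of $T_n$ consist of the first $k_n$ coordinates of $c_j$. These columns lie in $\Delta_{k_n}$. By a), Lemma \ref{straight} applies with $c=1$ and gives a morphism $\Phi:S\to L(T)$.

To see that $\Phi$ is injective, let $s,s'\in S_\beta$ have the same image. Then $\|q_n(s)-q_n(s')\|\to0$. Fix $m$ and put $C=1+\sup\{|a_m(s'')|:|\pi(s'')-\beta|\leq1\}$. For large $n$, property b) shows that the coordinate of $c_j(\beta)$ which corresponds to $a_m$ has modulus at most $C$. By a),
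$$
|a_m(s)-a_m(s')|\leq2\epsilon_n+C\|q_{n+1}(s)-q_{n+1}(s')\| .
$$
The right-hand side tends to $0$. Since $m$ was arbitrary, $s=s'$.

To see that $\Phi$ is surjective, let $(\beta,x)\in L(T)$. For large $n$, property b) with $y=x_{n+1}$ gives $s_n\in S$ such that $|\pi(s_n)-\beta|\leq\epsilon_n$ and $\|q_n(s_n)-x_n\|\leq\epsilon_n$. Thus $\|\Phi(s_n)_n-x_n\|\leq3\cdot2^{-n}$ for large $n$, and \eqref{modulus} gives $\|\Phi(s_n)_m-x_m\|\leq4\cdot2^{-n}$ for all $m<n$. So $\Phi(s_n)\to(\beta,x)$. The image of $\Phi$ is closed, and therefore contains $(\beta,x)$.
\end{proof}

\section{Tools for constructions}\label{tools}

\subsection{Replacing stochastic matrices by polynomials}

Let $\mathcal P$ be the set of non-zero polynomials with non-negative integer coefficients. For a strictly positive vector $g\in\R^k$ and a strictly positive $k\times l$ matrix $M$, define the stochastic matrix $N(g,M)$ by
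$$
N(g,M)_{ij}=\frac{g_iM_{ij}}{\sum_{i'}g_{i'}M_{i'j}} .
$$
It does not change when $M$ is multiplied by a positive scalar.

\begin{lemma}\label{poly}
Let $I\subseteq(0,\infty)$ be compact and let $\epsilon>0$. Let $g$ and $T$ be continuous maps from $I$ to $(0,\infty)^k$ and to the stochastic $k\times l$ matrices, respectively. There is a $k\times l$ matrix $M$ over $\mathcal P$ such that $\|N(g(x),M(x))-T(x)\|<\epsilon$ for all $x\in I$.
\end{lemma}
\begin{proof}
We may assume that the entries of $T$ are strictly positive. Put $f_{ij}=T_{ij}/g_i$, so that $N(g,f)=T$. Regard $f_{ij}$ as a function of $u=x/(1+x)$, and extend it to a strictly positive continuous function $\tilde f_{ij}$ of $u\in[0,1]$. Its Bernstein polynomial of order $r$ is $(1+x)^{-r}P^r_{ij}(x)$, where
\begin{equation}\label{bernstein}
P^r_{ij}(x)=\sum_{p=0}^r\tilde f_{ij}(p/r)\binom rp x^p .
\end{equation}
The common factor $(1+x)^{-r}$ cancels in $N$, so $N(g,P^r)\to T$ uniformly on $I$. Fix a large $r$, replace the coefficients by nearby positive rationals, and multiply by a common denominator.
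\end{proof}

Let $M=(M_n)_{n\geq0}$ be a sequence of $k_n\times k_{n+1}$ matrices over $\mathcal P$ with $k_0=1$. Set
$$
B_J(M)=\Big\{(\beta,\psi)\in J\times\prod_n[0,\infty)^{k_n}:\ \psi^0=1,\ \psi^n=M_n(e^{-\beta})\psi^{n+1}\ \forall n\Big\}.
$$
Let $g^n$ be the row vector $M_0\cdots M_{n-1}$, with $g^0=1$. The substitution $(x_n)_i=g^n_i(e^{-\beta})\psi^n_i$ identifies $B_J(M)$ with $L(T')$, where
\begin{equation}\label{normalized}
T'_n(\beta)=N\big(g^n(e^{-\beta}),M_n(e^{-\beta})\big).
\end{equation}
In particular, the isomorphism class of $B_J(M)$ is unchanged when each $M_n$ is multiplied by a power of the variable.

\begin{prop}\label{polysystem}
Every proper simplex bundle with range $J$ is isomorphic to $B_J(M)$ for some $M$.
\end{prop}
\begin{proof}
Take $T$ from Theorem \ref{inverse}. Since $g^n$ depends only on $M_0,\dots,M_{n-1}$, Lemma \ref{poly} lets us choose the $M_n$ successively such that \eqref{normalized} is within $2^{-n}$ of $T_n$ on $J_n$. Now apply Lemma \ref{perturb}.
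\end{proof}

\subsection{Replacing polynomials by networks}\label{networks}

Let $M$ be a $k\times l$ matrix over $\mathcal P$. Choose $a\geq1$ with $2^a>\sum_{i,j}M_{ij}(1)$ and put $q=2a+2$. The \emph{network} $\mathcal N(M)$ is the following finite graph. Its vertices are arranged in layers $0,1,\dots,q$, and each edge joins two consecutive layers.
\begin{itemize}
\item Layer $0$ consists of the \emph{inputs} $t_1,\dots,t_k$. Each $t_i$ is joined by one edge to the root of its own complete binary tree of depth $a$. These trees fill the layers $1,\dots,a+1$.
\item Layer $q$ consists of the \emph{outputs} $w_1,\dots,w_l$. Each $w_j$ is the root of a complete binary tree of depth $a$ with leaves in layer $a+2$.
\item Write $M_{ij}$ as a sum of monomials $x^p$, with repetitions. For each of them, join a leaf of the tree of $t_i$ to a leaf of the tree of $w_j$, and give this edge the \emph{delay} $p$. No leaf is used twice.
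\end{itemize}
All other edges have delay $0$. By the choice of $a$, every tree has an unused leaf. Call a path \emph{increasing} when it moves up one layer in each step. The increasing paths from $t_i$ to $w_j$ correspond bijectively to the monomials of $M_{ij}$, and the total delay of such a path is the exponent of the monomial.

\section{Digraphs of bounded degree}\label{digraphs}

The input for the construction is
\begin{itemize}
\item an integer $d\geq2$ and a number $h$ with $0<h\leq\log d$, and
\item a proper simplex bundle $(S,\pi)$ with range $J=[h,\infty)$.
\end{itemize}

Take $M$ from Proposition \ref{polysystem}. In $\mathcal N(M_n)$, keep only the increasing paths from inputs to outputs, and replace each edge of delay $p$ by a path of $p+1$ arrows directed upwards. Identify the outputs of $\mathcal N(M_{n-1})$ with the inputs of $\mathcal N(M_n)$, and call this set $V_n$. Let $V_0=\{v_0\}$ consist of the input of $\mathcal N(M_0)$. In the resulting acyclic digraph $\Gamma^0$ all in- and out-degrees are at most $2$, and the vertices of $V_n$ emit only one arrow. Every vertex can be reached from $v_0$, and can reach all of $V_n$ when $n$ is large.

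The paths from $V_n$ to $V_{n+1}$ are counted, according to length, by $M_n(x)$ times a power of $x$. Restriction to $\bigcup_nV_n$ therefore shows that
$$
H^0=\{(\beta,\varphi):\ \beta\geq h,\ \varphi\geq0,\ \varphi_{v_0}=1,\ A(\Gamma^0)\varphi=e^\beta\varphi\}
$$
is isomorphic to $B_J(M)$, and hence to $(S,\pi)$.

We now add return paths to $v_0$. This device is from Section 5 of \cite{Th1}, and we only have to keep the degrees bounded. Add vertices $r_1,r_2,\dots$ and arrows $\cdots\to r_2\to r_1\to v_0$. For each $n\geq1$ choose $u_n\in V_n$. Given integers $p=p_n\geq1$ and $m=m_n\geq n+3$, add
\begin{itemize}
\item two vertices $y_n,y'_n$ and an arrow $u_n\to y_n$,
\item $p$ sets of $d$ vertices each, with all arrows from $y_n$ to the first set, from each set to the next, and from the last set to $y_n'$, and
\item a path of length $m-n-2$ from $y'_n$ to $r_n$.
\end{itemize}
The resulting digraph $\Gamma$ is strongly connected, has no multiple arrows, and has in- and out-degrees at most $d$. Let $g_n\in\mathcal P$ count the paths in $\Gamma^0$ from $v_0$ to $u_n$. The generating function for the first returns to $v_0$ is
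$$
f=\sum_{n\geq1}f_n,\qquad f_n(x)=g_n(x)(dx)^{p_n}x^{m_n}.
$$
Put $x_0=e^{-h}$, so that $x_0<1\leq dx_0$.

\begin{lemma}\label{return}
The numbers $p_n,m_n$ can be chosen such that $f(x)=\infty$ for $x>x_0$ and $f(x_0)<1$. When $h<\log d$ we can have $f(x_0)=1$ instead.
\end{lemma}
\begin{proof}
Let $\tau_n>0$. For each $p$, take the least $m\geq n+3$ for which $f_n(x_0)<\tau_n$. Then
$$
f_n(x_0)\geq\min\{x_0\tau_n,\ g_n(x_0)(dx_0)^px_0^{n+3}\},
$$
which is bounded away from $0$ as $p\to\infty$. Since $f_n(\theta x_0)\geq\theta^pf_n(x_0)$ for $\theta\geq1$, a large $p$ gives $f_n((1+1/n)x_0)\geq1$. When this is done for all $n$, we get $f(x)=\infty$ for $x>x_0$. The choice $\tau_n=2^{-n-1}$ gives $f(x_0)<1$.

If $dx_0>1$, a large $p$ also gives $f_n(x_0)\geq x_0\tau_n$. With the choice $\tau_n=1-\sum_{i<n}f_i(x_0)$ we then have $0<\tau_{n+1}\leq(1-x_0)\tau_n$, and hence $f(x_0)=1$.
\end{proof}

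\begin{thm}\label{directed}
Let $d\geq2$ be an integer, let $0<h\leq\log d$, and let $(S,\pi)$ be a proper simplex bundle with range $[h,\infty)$. There is an infinite strongly connected transient digraph $\Gamma$ with a vertex $v_0$ such that
\begin{itemize}
\item $\Gamma$ has no multiple arrows, and all in- and out-degrees are at most $d$,
\item $h(\Gamma)=h$, and
\item $H(\Gamma)$ is isomorphic to $(S,\pi)$.
\end{itemize}
If $S_h$ is a single point and $h<\log d$, there is also a recurrent digraph with these properties.
\end{thm}
\begin{proof}
Take $\Gamma$ as above, with $f(x_0)<1$ for the first assertion and $f(x_0)=1$ for the second. Since $\sum_nA(\Gamma)^n_{v_0,v_0}x^n=\sum_kf(x)^k$, the entropy is $h$, and $\Gamma$ is transient and recurrent, respectively.

The rest follows the proof of Lemma 5.1 in \cite{Th1}, with attention to the dependence on $\beta$. Let $\beta\geq h$ and $x=e^{-\beta}$. Let $R_v(x)$ be the sum of $x^{|\mu|}$ over the paths $\mu$ of positive length which start at $v$ and stop at their first arrival at $v_0$. Then $R_{v_0}=f$, and $x^kR_v(x)\leq f(x)\leq 1$ when $k$ is the distance from $v_0$ to $v$. So $R_v$ is a power series with non-negative coefficients which converges at $x_0$. It is therefore continuous on $[0,x_0]$. Note that
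\begin{equation}\label{Req}
R_v=xA(\Gamma)_{v,v_0}+x\sum_{w\neq v_0}A(\Gamma)_{v,w}R_w .
\end{equation}
Extend vectors on $\Gamma^0$ by zero. By \eqref{Req}, the formula
\begin{equation}\label{iso}
(\beta,\varphi)\mapsto\big(\beta,\ R(x)+(1-f(x))\varphi\big)
\end{equation}
defines a morphism $H^0\to H(\Gamma)$. It is injective on the fibres where $f(x)<1$. The only other case is $\beta=h$ with $\Gamma$ recurrent, and there the fibre of $H^0$ is a point.

Let $(\beta,\psi)\in H(\Gamma)$. Then $\beta\geq h$, and $\psi$ solves \eqref{Req}. Iterating the equation shows that $\xi=\psi-R(x)\geq0$. Moreover $\xi_v=x\sum_{w\neq v_0}A(\Gamma)_{v,w}\xi_w$. From a vertex outside $\Gamma^0$, all paths arrive at $v_0$ within a bounded number of steps, so $\xi$ vanishes outside $\Gamma^0$. Hence $A(\Gamma^0)\xi=e^\beta\xi$ and $\xi_{v_0}=1-f(x)$. If $f(x)=1$ this forces $\xi=0$, because all vertices can be reached from $v_0$. In either case $(\beta,\psi)$ is in the image of \eqref{iso}.
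\end{proof}

\section{Undirected graphs}\label{graphs}

In this section and in the appendix, a \emph{graph} is undirected and locally finite, with no multiple edges and no edges from a vertex to itself. It is regarded as a digraph by replacing each edge with two opposite arrows. The spectral radius $\rho(X)$ of a graph $X$ is the norm of $A(X)$ on $\ell^2$. We use the following standard facts about a connected graph $X$ of bounded degree, \cite{MW}.
\begin{itemize}
\item $\rho(X)=e^{h(X)}$, and this is the supremum of the spectral radii of the finite subgraphs.
\item A finite proper subgraph has spectral radius strictly less than $\rho(X)$.
\item If $A(X)\psi\leq\lambda\psi$ for a strictly positive function $\psi$, then $\rho(X)\leq\lambda$.
\end{itemize}

Fix an integer $d\geq3$ and a number $\lambda_0=e^h$ with $3/\sqrt2<\lambda_0\leq d$. For $\lambda>2$, let $z=z(\lambda)\in(0,1)$ be the solution of $z+z^{-1}=\lambda$. It decreases with $\lambda$. The number $3/\sqrt2$ enters through the equivalences
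\begin{equation}\label{threshold}
\lambda>3/\sqrt2\iff z^2<1/2\iff\lambda-3z>0 .
\end{equation}

\subsection{Cores}

Let $C$ be a finite connected graph with a root $v_0$ and distinct vertices $t_1,\dots,t_k$, $k\geq 1$, called \emph{ports}. Let $C^\infty$ be the graph obtained by attaching a ray $t_i=t_i^0,t^1_i,t^2_i,\dots$ to each port. Let $E$ be the diagonal projection onto the ports, and put
$$
D_C(\lambda)=\lambda-A(C)-zE .
$$
We call $C$ a \emph{core} when the degrees in $C^\infty$ are at most $d$ and $D_C(\lambda_0)$ is positive definite. Then $D_C(\lambda)$ is positive definite for all $\lambda\geq\lambda_0$. The Neumann series shows that $G_C=D_C^{-1}$ has strictly positive entries. Below, all quantities depend continuously on $\lambda\geq\lambda_0$, and we mostly suppress $\lambda$.

Define functions $K^C_1,\dots,K_k^C$ on $C^\infty$ by
\begin{align*}
K_i^C(u)&=G_C(u,t_i)/G_C(v_0,t_i),\qquad u\in C,\\
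K^C_i(t^m_{j})&=K^C_i(t_j)z^m+\delta_{ij}\frac{z^{-m}-z^m}{(z^{-1}-z)\,G_C(v_0,t_i)} .
\end{align*}
They are strictly positive, $K_i^C(v_0)=1$, and $A(C^\infty)K^C_i=\lambda K^C_i$. On the rays the last equation holds by the definition of $z$, and on $C$ it is the identity $D_CG_C=1$. Taking $\lambda=\lambda_0$, we see that every finite subgraph of $C^\infty$ has spectral radius less than $\lambda_0$.

For $m\geq1$, let $C^m$ be the finite graph obtained by cutting the rays after the vertices $t^m_i$. The vertices of $C^m$ other than $t_1^m,\dots,t^m_k$ form its \emph{interior}. A function $\psi$ on $C^m$ is \emph{harmonic} if $A(C^m)\psi=\lambda\psi$ holds in the interior. The interior is connected and has spectral radius less than $\lambda_0$. So there is a unique harmonic function $P_i$ with $P_i(t^m_j)=\delta_{ij}$, and it is strictly positive in the interior. Every harmonic $\psi$ can be written
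$$
\psi=\sum_i x_i(\psi)\frac{P_i}{P_i(v_0)},\qquad\text{where } x_i(\psi)=\psi(t^m_i)P_i(v_0).
$$
The linear map $x=x^{C,m}$ is thus a bijection from the non-negative harmonic functions with $\psi(v_0)=1$ onto $\Delta_k$.

\begin{lemma}\label{cut}
$x^{C,m}(K^C_i)\to e_i$ as $m\to\infty$, uniformly on compact subsets of $[\lambda_0,\infty)$.
\end{lemma}
\begin{proof}
Since $x_j(K^C_j)\leq1$, we have $P_j(v_0)\leq1/K^C_j(t_j^m)=O(z^m)$. For $j\neq i$ it follows that $x_j(K_i^C)=K^C_i(t_j)z^mP_j(v_0)=O(z^{2m})$.
\end{proof}

The next lemma is only needed to make the spectral radius of the final graph equal to $\lambda_0$. It is proved in the appendix.

\begin{lemma}\label{resonator}
For every $\epsilon>0$ there is a core $F$ with one port such that $\rho(F)>\lambda_0-\epsilon$.
\end{lemma}

\subsection{Gluing networks to a core}

Let $C$ be a core with $k$ ports, $F$ a core with one port, and $M$ a $k\times l$ matrix over $\mathcal P$. Identify the inputs of $\mathcal N(M)$ with the ports of $C$. Join the port of $F$, by an edge of delay $0$, to an unused leaf in layer $a+1$. Given $L\geq2$, replace this edge and every edge of the network by a path of length $L+p$, where $p$ is the delay of the edge. Call the resulting graph $C_L$. Its root is $v_0$ and its ports are the outputs $w_1,\dots,w_l$. The degrees in $C_L^\infty$ are at most $d$, and $C^m\subseteq C_L$ when $m<L$.

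\begin{lemma}\label{glue}
$C_L$ is a core for all large $L$. Put $g_i=G_C(v_0,t_i)$ and fix $m\geq1$. As $L\to\infty$,
$$
G_{C_L}(v_0,v_0)\to G_C(v_0,v_0)
$$
and
$$
x^{C,m}\big(K_j^{C_L}\big)\to\sum_iN(g,M(z))_{ij}\,x^{C,m}\big(K^C_i\big),
$$
uniformly on compact subsets of $[\lambda_0,\infty)$.
\end{lemma}
\begin{proof}
Let $\lambda$ range over a compact interval $[\lambda_0,\lambda_1]$. All limits below are uniform there. Consider a path of length $r$ with end points $u,w$, and a function $\psi$ which satisfies the eigenvalue equation at its inner vertices. Along the path $\psi$ is a combination of $z^j$ and $z^{-j}$. Its value at the neighbour of $u$ is therefore $\alpha_r\psi(u)+\gamma_r\psi(w)$, where
$$
\alpha_r=\frac{z-z^{2r-1}}{1-z^{2r}},\qquad\gamma_r=\frac{(z^{-1}-z)z^r}{1-z^{2r}} .
$$
Eliminate the inner vertices of all the new paths from $D_{C_L}$, that is, pass to the Schur complement. The eliminated block is positive definite because $\lambda>2$. A path of length $r$ subtracts $\alpha_r$ from the diagonal entries at its two ends, and $\gamma_r$ from the two entries which connect them. Hence the Schur complement is $B_L-z^LW_L$, where $B_L$ and $W_L$ have the following properties.
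\begin{itemize}
\item $B_L$ is block diagonal and converges to a matrix $B$. The blocks of $B$ are $D_C$, $D_F$, and one scalar $\lambda-\deg(w)z$ for each network vertex $w$ which is not an input. Here $\deg(w)\leq3$ is the degree in $C_L^\infty$.
\item $W_L$ is supported on the pairs of vertices joined by a new path, and converges to a matrix $W$. The entries of $W$ for an edge of delay $p$ are $(z^{-1}-z)z^p$.
\end{itemize}
By \eqref{threshold}, $B$ is positive definite. So the Schur complement, and hence $D_{C_L}$, is positive definite for large $L$. On the remaining vertices
\begin{equation}\label{neumann}
G_{C_L}=\sum_{r\geq0}z^{rL}(B_L^{-1}W_L)^rB_L^{-1},
\end{equation}
which gives the first limit.

Place all of $C$ in layer $0$ and all of $F$ in layer $a+2$. Then $B_L^{-1}$ preserves the layers, while $W_L$ changes the layer by one. Let $u\in C$ and consider the entry $(u,w_j)$ in \eqref{neumann}. The terms with $r<q$ vanish, the terms with $r>q$ sum to $O(z^{(q+1)L})$, and only increasing paths contribute to the term $r=q$. After its input, an increasing path to an output visits $2a$ vertices of degree $3$ and two of degree $2$. It follows that
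$$
z^{-qL}G_{C_L}(u,w_j)\to\frac{(z^{-1}-z)^q}{(\lambda-3z)^{2a}(\lambda-2z)^2}\sum_iG_C(u,t_i)M_{ij}(z).
$$
Divide by the same expression for $u=v_0$. This shows that $K^{C_L}_j$ converges on $C$ to $\sum_iN(g,M(z))_{ij}K^C_i$. A harmonic function on $C^m$ is obtained from its values on $C$ by solving the eigenvalue equation outwards along the rays. So the convergence holds on $C^m$, and the second limit follows.
\end{proof}

\begin{thm}\label{undirected}
Let $d\geq3$ be an integer, let $3/\sqrt2<e^h\leq d$, and let $(S,\pi)$ be a proper simplex bundle with range $[h,\infty)$. There is an infinite connected transient undirected graph $\Gamma$ with a vertex $v_0$ such that
\begin{itemize}
\item all degrees in $\Gamma$ are at most $d$,
\item $h(\Gamma)=h$, and
\item $H(\Gamma)$ is isomorphic to $(S,\pi)$.
\end{itemize}
\end{thm}
\begin{proof}
Take $T$ from Theorem \ref{inverse} and regard it as a function of $\lambda=e^\beta$. Put $\Lambda_n=[\lambda_0,\lambda_0+e^n]$, which contains $\exp(J_n)$. We construct cores $C_0\subseteq C_1\subseteq\cdots$, where $C_n$ has $k_n$ ports. Let $C_0$ be the single vertex $v_0$. Write $K^n_i=K_i^{C_n}$.

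Given $C_n$, use Lemma \ref{cut} to choose $m_n\geq1$ such that $x^n=x^{C_n,m_n}$ satisfies
\begin{equation}\label{step1}
\|x^n(K^n_i)-e_i\|\leq2^{-n}\quad\text{on }\Lambda_n
\end{equation}
for all $i$. Let $g_i=G_{C_n}(v_0,t_i)$. Lemma \ref{poly}, with $z$ as the variable, gives a matrix $M$ with $\|N(g,M(z))-T_n\|\leq2^{-n}$ on $\Lambda_n$. Lemma \ref{resonator} gives a core $F_n$ with $\rho(F_n)>\lambda_0-2^{-n}$. Apply Lemma \ref{glue} to $C_n$, $F_n$ and $M$. For a sufficiently large $L>m_n$, the graph $C_{n+1}=(C_n)_L$ is a core such that
\begin{equation}\label{step2}
\|x^n(K^{n+1}_j)-T_ne_j\|\leq3\cdot2^{-n}\quad\text{on }\Lambda_n
\end{equation}
for all $j$, and such that $G_{C_{n+1}}(v_0,v_0)\leq G_{C_n}(v_0,v_0)+2^{-n}$ at $\lambda=\lambda_0$.

Let $\Gamma=\bigcup_nC_n$. It is connected, with degrees at most $d$. Since $\lambda_0-2^{-n}<\rho(C_{n+1})<\lambda_0$, we have $\rho(\Gamma)=\lambda_0$. It is transient because, at $\lambda=\lambda_0$,
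$$
\sum_r\lambda_0^{-r-1}A(\Gamma)^r_{v_0,v_0}=\sup_n\,(\lambda_0-A(C_n))^{-1}_{v_0,v_0}\leq\sup_nG_{C_n}(v_0,v_0)<\infty .
$$

Put $X_n=C_n^{m_n}$. The interior vertices of $X_n$ have the same neighbours in $X_n$ as in $\Gamma$, the graph $X_n$ lies in the interior of $X_{n+1}$, and $\bigcup_nX_n=\Gamma$. So an eigenfunction on $\Gamma$ is the same as a compatible sequence of harmonic functions on the graphs $X_n$. Restriction from $X_{n+1}$ to $X_n$ preserves harmonicity, positivity and the value at $v_0$. In the coordinates $x^{n+1}$ and $x^n$ it is therefore given by a stochastic matrix $T'_n$, which depends continuously on $\lambda\geq\lambda_0$. Thus $\psi\mapsto(x^n(\psi))_n$ is an isomorphism $H(\Gamma)\simeq L(T')$.

Finally, $T'_nx^{n+1}(K^{n+1}_j)=x^n(K_j^{n+1})$. By \eqref{step1} for $n+1$ and \eqref{step2}, this gives $\|T'_ne_j-T_ne_j\|\leq4\cdot2^{-n}$ on $\Lambda_n$. Lemma \ref{perturb} shows that $L(T')\simeq L(T)\simeq(S,\pi)$.
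\end{proof}

The upper bound on $e^h$ is necessary by \eqref{degbound}. The lower bound is necessary too.

\begin{prop}\label{sharp}
Let $\Gamma$ be an infinite connected undirected graph with $\rho(\Gamma)\leq3/\sqrt2$. Every fibre of $H(\Gamma)$ has at most three extreme points.
\end{prop}
\begin{proof}
Woo and Neumaier proved that a finite connected graph of spectral radius at most $3/\sqrt2$ has at most one cycle, \cite{WN}. So $\Gamma$ is a tree with at most one additional edge.

Let $Y$ consist of three rays with a common initial vertex $o$. The function $v\mapsto2^{-\operatorname{dist}(o,v)/2}$ is a square summable eigenfunction on $Y$ with eigenvalue $3/\sqrt2$. If $Y\subseteq\Gamma$, its extension by zero maximizes the Rayleigh quotient of $A(\Gamma)$. It is then an eigenfunction on $\Gamma$, which forces $\Gamma=Y$. A tree with at least three ends contains $Y$, so in all cases the spanning tree of $\Gamma$ has at most three ends.

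Take a large ball together with the finite components of its complement. This finite set has at most three neighbours outside itself, and its spectral radius is less than $\rho(\Gamma)$. An eigenfunction with eigenvalue $\lambda\geq\rho(\Gamma)$ is therefore determined on the set by three values. These sets exhaust $\Gamma$, so the eigenfunctions for $\lambda$ form a space of dimension at most $3$. The fibre is thus a simplex of dimension at most $2$.
\end{proof}

\section{Re-formulations and consequences}\label{reform}

\subsection{KMS states}

\begin{thm}\label{gauge}
For a non-empty proper simplex bundle $(S,\pi)$ the following are equivalent.
\begin{itemize}
\item[a)] $(S,\pi)$ is isomorphic to the KMS bundle of the gauge action on $P_{v_0}C^*(\Gamma)P_{v_0}$ for an infinite strongly connected digraph $\Gamma$.
\item[b)] $\pi(S)=[h,\infty)$ for some $h>0$.
\end{itemize}
When they hold, the least possible bound on the in- and out-degrees of $\Gamma$ is $\lceil e^h\rceil$. If $e^h>3/\sqrt2$, this bound is attained by an undirected graph. There is a recurrent digraph as in a) if and only if $S_h$ is a point, and it can then be chosen with bounded degrees.
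\end{thm}
\begin{proof}
Combine Theorem \ref{known} and \eqref{degbound} with Theorems \ref{directed} and \ref{undirected}.
\end{proof}

A sequence $M$ as in Proposition \ref{polysystem} also defines a Bratteli diagram $\operatorname{Br}(M)$ with a potential. Level $n$ has $k_n$ vertices, and each monomial $x^p$ in $(M_n)_{ij}$ gives an arrow from $i$ to $j$ with potential $p$. The diagram is simple, since no entry of $M_n$ is zero. By a) of Theorem \ref{known}, the KMS bundle on the corner of the top vertex is $B_\R(M)$. This corner is the AF-algebra of the diagram.

\begin{thm}\label{general}
A non-empty proper simplex bundle is isomorphic to the KMS bundle of a generalized gauge action on a vertex corner of a simple graph $C^*$-algebra if and only if
\begin{itemize}
\item it consists of a single point lying over a non-zero number, or
\item its range is a closed half-line not containing $0$, or
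\item its range is $\R$.
\end{itemize}
\end{thm}
\begin{proof}
Necessity is b) of Theorem \ref{known}. A point over $\beta\neq0$ is realized by one vertex with two arrows, both of potential $\beta^{-1}\log2$. Half-lines are covered by Theorem \ref{gauge}, with $F=-1$ for the negative ones. When the range is $\R$, use Proposition \ref{polysystem} and $\operatorname{Br}(M)$.
\end{proof}

As in \cite{Th2}, a generalized gauge action on a unital AF-algebra is a flow which arises in this way from a potential on one of its Bratteli diagrams. Such flows are approximately inner.

\begin{thm}\label{UHF}
Let $U$ be an infinite-dimensional UHF algebra and $(S,\pi)$ a proper simplex bundle. The following are equivalent.
\begin{itemize}
\item[a)] $(S,\pi)$ is isomorphic to the KMS bundle of a generalized gauge action on $U$.
\item[b)] $(S,\pi)$ is isomorphic to the KMS bundle of an approximately inner flow on $U$.
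\item[c)] $\pi(S)=\R$ and $S_0$ is a point.
\end{itemize}
\end{thm}
\begin{proof}
We have noted that a) implies b). An approximately inner flow on $U$ has $\beta$-KMS states for all $\beta$, by \cite{PS}, and $U$ has a unique trace. So b) implies c).

Assume c). Write the supernatural number of $U$ as $\prod_ma_m\prod_mb_m$, with two infinite sequences of primes. Take $T$ from Theorem \ref{inverse}, and let $(p_n)$ be the point of $L(T)$ over $0$. By compactness, the columns of $T_{n,m}(0)$ converge to $p_n$ as $m\to\infty$. After telescoping we may therefore assume that the columns of $T_n(0)$ are within $2^{-n}$ of $p_n$.

For $n=1,2,\dots$, choose a vector $r_n$ of $k_n$ positive integers whose sum $k'_n$ is the product of the next non-empty block of the $a_m$. If the block is long, we can have $\|r_n/k'_n-p_n\|\leq2^{-n}$. Put $r_0=k_0'=1$. Replace the index $i$ at level $n$ by $r_{n,i}$ copies, and let $(T_n)_{ij}/r_{n,i}$ be the entry between a copy of $i$ and a copy of $j$. Summing over copies shows that the inverse limit is unchanged.

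For this new system, $T_n(0)$ is within $2^{1-n}$ of the matrix $E_n$ whose entries are all $1/k'_n$. Replace $T_n$ by $(1-\chi_n)T_n+\chi_nE_n$, where $\chi_n:\R\to(0,1]$ is continuous, $\chi_n(0)=1$, and $\chi_n=2^{-n}$ outside a small neighbourhood of $0$. By Lemma \ref{perturb} we may thus assume that $T_n$ is strictly positive and that $T_n(0)=E_n$.

Now repeat the proof of Proposition \ref{polysystem}, with the extra requirement that all entries of $M_n(1)$ equal the product $b'_n$ of the next non-empty block of the $b_m$. If this holds at the earlier stages, then $g^n_i(1)$ does not depend on $i$. In the proof of Lemma \ref{poly} the numbers $f_{ij}(1)$ are then all equal. So the ratios between the numbers $P^r_{ij}(1)$ from \eqref{bernstein} tend to $1$, and $P_{ij}=P^r_{ij}/P^r_{ij}(1)$ gives the required approximation when $r$ is large. When $b'_n$ is large, we can round the coefficients of each $b'_nP_{ij}$ to positive integers with sum $b_n'$ and keep the approximation.

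In $\operatorname{Br}(M)$ there are now exactly $b'_n$ arrows from each vertex at level $n$ to each vertex at level $n+1$. The algebra at level $n$ is a sum of $k'_n$ matrix algebras of size $d_n=\prod_{i<n}k'_ib'_i$. Its embedding in the next algebra factors unitally through the matrix algebra of size $k'_nd_n$. Hence the AF-algebra is $U$, and the KMS bundle is $B_\R(M)\simeq(S,\pi)$.
\end{proof}

\begin{cor}\label{universal}
There is a connected undirected graph of maximal degree $3$ with the following property. For every non-empty metrizable Choquet simplex $K$, the numbers $\beta$ for which the simplex of $\beta$-KMS states of the gauge action on $P_{v_0}C^*(\Gamma)P_{v_0}$ is affinely homeomorphic to $K$ are dense in $[\log3,\infty)$.
\end{cor}
\begin{proof}
Let $\Sigma_n$ be the compact convex set of stochastic $(n+1)\times(n+2)$ matrices. Choose successively numbers $\eta_n>0$ and continuous $\eta_n$-periodic maps $T_n:\R\to\Sigma_n$ with $2^{-n}$-dense images. Take $\eta_{n+1}\leq\eta_n/2$ so small that $T_n$ varies by at most $2^{-n}$ on intervals of length $\eta_{n+1}$. Let $\Gamma$ be the graph which Theorem \ref{undirected} gives for $d=3$ and the bundle $L(T)$ over $[\log3,\infty)$.

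By \cite{LL}, $K$ is the inverse limit of a sequence of matrices $E_n\in\Sigma_n$. To obtain the right sizes, repeat terms and regard each simplex as a face, and hence a retract, of a larger one. Inside any given open interval we can choose nested closed intervals $I_n$ of length $\eta_n$, $n\geq n_0$, such that $I_{n+1}$ contains a point where $T_n$ is within $2^{-n}$ of $E_n$. Their common point $\beta$ satisfies $\|T_n(\beta)-E_n\|\leq2^{1-n}$ for $n\geq n_0$. Lemma \ref{perturb} with $J=\{\beta\}$ shows that the fibre over $\beta$ is $K$.
\end{proof}

\subsection{Markov chains}

\begin{thm}\label{markov}
Let $0<r\leq1$ and let $(S,\pi)$ be a proper simplex bundle with range $[r,\infty)$. There is a reversible nearest neighbour random walk $P$ on a connected graph of maximal degree $3$ such that
\begin{itemize}
\item $P(v,w)\geq r^2/9$ for all neighbours $v,w$,
\item the spectral radius of $P$ is $r$, and
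\item the bundle $\{(t,\varphi):\varphi\geq0,\ \varphi_{v_0}=1,\ P\varphi=t\varphi\}$ is isomorphic to $(S,\pi)$.
\end{itemize}
\end{thm}
\begin{proof}
Put $\lambda=3/r$. Apply Theorem \ref{undirected}, with $d=3$ and $h=\log3$, to $S$ with the projection $\log(\lambda\pi)$. Choose $(\log\lambda,\psi)\in H(\Gamma)$ and form the Doob transform $P(v,w)=A(\Gamma)_{v,w}\psi_w/(\lambda\psi_v)$. It is reversible with respect to $\psi^2$ and has spectral radius $3/\lambda=r$. For neighbours we have $\lambda\psi_w\geq\psi_v$, so $P(v,w)\geq\lambda^{-2}$. Finally, $P\varphi=t\varphi$ if and only if $A(\Gamma)(\psi\varphi)=\lambda t\,\psi\varphi$.
\end{proof}

\begin{remark}
Some finer questions are not settled here. We do not prescribe the isomorphism class of the $C^*$-algebra in Theorem \ref{gauge}. We do not construct recurrent examples which are undirected or have $h=\log d$. The graphs are not regular, so the results say nothing about Cayley graphs.
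\end{remark}

\section{Appendix}

We prove Lemma \ref{resonator}. Shearer showed that every number $\geq\sqrt{2+\sqrt5}$ is a limit of spectral radii of finite graphs, \cite{Sh}, but his graphs do not obey our degree bound. Alon and Wei treated graphs of degree at most $d$ in the range $[2\sqrt{d-1},d]$, \cite{AW}. The first case below is a variant of their deletion argument. The second adapts Shearer's greedy construction, with trees in place of his pendant edges.

\begin{lemma}\label{dense}
Let $d\geq3$ be an integer, $3/\sqrt2<\lambda\leq d$ and $\eta>0$. There is a finite connected graph $F$ with one port $t$ such that the degrees in $F^\infty$ are at most $d$ and
$$
\lambda-\eta\leq\rho(F)\leq\rho(F^\infty)\leq\lambda+\eta .
$$
\end{lemma}
\begin{proof}
We may assume that $d=\lceil\lambda\rceil$.

\emph{Case 1: $\lambda\geq2\sqrt{d-1}$.} Take a finite $d$-regular graph of girth at least $n\geq2/\eta$, \cite{ErS}. Let $Y$ be a subgraph which is minimal subject to $\rho(Y)\geq\lambda$. Then $Y$ is connected. It contains a cycle, because finite trees of degree at most $d$ have spectral radius less than $2\sqrt{d-1}$. Let $\varphi$ be the positive eigenvector of $Y$ with $\sum_v\varphi(v)^2=1$. The products $\varphi(v)\varphi(w)$ over the edges of the cycle have sum at most $1$. So the cycle has an edge $tt'$ with $\varphi(t)\varphi(t')\leq1/n$, say with $\varphi(t)\leq\varphi(t')$.

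Let $F$ be $Y$ without this edge. It is connected, and
$$
\rho(Y)-2/n\leq\rho(F)<\lambda\leq\rho(Y).
$$
Extend $\varphi$ by the constant $\varphi(t)$ on the ray at $t$. Then $A(F^\infty)\varphi\leq\rho(Y)\varphi$, so $\rho(F^\infty)\leq\rho(Y)\leq\lambda+\eta$.

\emph{Case 2: $\lambda<2\sqrt{d-1}$.} Since $\lambda>d-1$, we have either $d=3$, or $d=4$ and $\lambda>3$. Put $g=1/\lambda$ and $\mu^*=\lambda/(d-1)-g>0$. Consider the recursion
$$
\mu_0=0,\qquad\mu_{n+1}=(\lambda-(d-1)\mu_n)^{-1}.
$$
When $0\leq\mu\leq\mu^*$ we have
$$
(\lambda-(d-1)\mu)(\mu+g)=1+(d-1)\mu(\mu^*-\mu)\geq1 ,
$$
while $(\lambda-(d-1)\mu)\mu<1$ for all real $\mu$. So $\mu_n<\mu_{n+1}\leq\mu_n+g$ as long as $\mu_n\leq\mu^*$, and the recursion has no fixed point. Hence there is a first $r$ with $\mu_r>\mu^*$.

Let $Y_0$ be empty, and let $Y_{n+1}$ be a root joined to the roots of $d-1$ copies of $Y_n$. Suppose that $Y_n$, $n\leq r$, is attached by its root to a vertex with value $c>0$. By induction there is a positive function on $Y_n$ which satisfies the eigenvalue equation on all of $Y_n$ and contributes $\mu_nc$ to the equation at that vertex.

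Let $\mathcal L$ be the set of sums of $d-2$ numbers from $\{\mu_0,\dots,\mu_r\}$, repetitions allowed. Its two smallest elements are $0$ and $g$, and consecutive elements differ by at most $g$. Its largest element $a^*$ satisfies
\begin{equation}\label{amax}
a^*>(d-2)\mu^*\geq\max\{\lambda/2-g,\ \lambda-2\}.
\end{equation}
Indeed, for $d=3$ the last inequality reduces to $|\lambda-2|\leq\sqrt2$. For $d=4$ it reduces to $\lambda^2\geq6$ and $|\lambda-3|\leq\sqrt3$.

Let $z=z(\lambda)$. Put $y_0=z^{-1}$, $\psi_{-1}=0$ and $\psi_0=1$. Given $y_k>0$, let $a_k$ be the largest element of $\mathcal L$ which is strictly less than $y_k$, and set
$$
\delta_k=y_k-a_k,\qquad\psi_{k+1}=(z+\delta_k)\psi_k,\qquad y_{k+1}=\frac{\delta_k}{z(z+\delta_k)} .
$$
Then $\psi_k>0$ and $\psi_{k-1}=(z^{-1}-y_k)\psi_k$ for $k\geq0$, so that
\begin{equation}\label{spine}
\psi_{k-1}+\psi_{k+1}+a_k\psi_k=\lambda\psi_k .
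\end{equation}
Take a ray $u_0,u_1,\dots$, and attach to $u_k$ the $d-2$ trees which represent $a_k$. The resulting tree $X$ has degrees at most $d$. By \eqref{spine} it has a positive eigenfunction $\psi$ with eigenvalue $\lambda$ and $\psi(u_k)=\psi_k$. Hence $\rho(X)\leq\lambda$.

Let $F_k$ consist of $u_0,\dots,u_k$ and their trees, with port $u_k$. Then $F_k^\infty\subseteq X$, so $\rho(F_k^\infty)\leq\lambda$. The Rayleigh quotient of $\psi|_{F_k}$ gives
\begin{equation}\label{rayleigh}
\lambda-\rho(F_k)\leq\frac{\psi_k\psi_{k+1}}{\psi_0^2+\dots+\psi_k^2}.
\end{equation}
It suffices to show that $\psi_k\psi_{k+1}$ is bounded along a subsequence. For if $\sum_k\psi_k^2=\infty$, the right-hand side of \eqref{rayleigh} then tends to $0$ along that subsequence, and otherwise it tends to $0$ because $\psi_k\to0$.

If $\delta_k>g$, then $a_k=a^*$. This cannot hold for all $k$. Indeed $\lambda-a^*<2$ by \eqref{amax}, so the solution of \eqref{spine} would not stay positive. Choose $k_0$ with $\delta_{k_0}\leq g$, and put
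$$
b=\frac{g}{z(z+g)}=\frac1{z(2+z^2)},\qquad D=z^{-1}-z .
$$
Since $\lambda=(1+z^2)/z$ and $z^2<1/2$, we have $g<b\leq\lambda/2$ and
\begin{equation}\label{ineq}
D-(2b-g)=z\Big(\frac1{2+z^2}+\frac1{1+z^2}-1\Big)>0 .
\end{equation}
In particular $D>b$. If $\delta_{k-1}\leq g$, then $y_k\leq b\leq\lambda/2$, and \eqref{amax} gives $\delta_k\leq g$. So $y_k\leq b$ and $\delta_k\leq g$ for all $k>k_0$. When $k>k_0$ and $a_k=0$, we have $\delta_k=y_k\geq(b/g)\delta_{k-1}$. Therefore $a_k\neq0$ for infinitely many $k$.

Consider $Q_k=\lambda\psi_k\psi_{k+1}-\psi_k^2-\psi_{k+1}^2$. We have
$$
Q_k=\psi_k^2\,\delta_k(D-\delta_k),\qquad Q_{k-1}=\psi_k^2\,y_k(D-y_k),
$$
and hence $Q_{k-1}-Q_k=\psi_k^2a_k(D-y_k-\delta_k)$. If $k>k_0$ and $a_k\neq0$, then $a_k\geq g$, and $y_k+\delta_k\leq2b-g<D$ by \eqref{ineq}. So $Q_k$ is non-increasing for $k\geq k_0$. For the infinitely many $k>k_0$ with $a_k\neq0$ we have $g<y_k\leq b$. For these $k$ it follows that
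$$
\psi_k\psi_{k+1}\leq(z+g)\psi_k^2\leq\frac{(z+g)\,Q_{k_0}}{g(D-b)} .
$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{resonator}]
Apply Lemma \ref{dense} with $\lambda>3/\sqrt2$ and $\eta$ chosen such that $\lambda_0-\epsilon<\lambda-\eta$ and $\lambda+\eta<\lambda_0$. We must check that $D_F(\lambda_0)$ is positive definite. Given a real function $\xi\neq0$ on $F$, extend it to $\tilde\xi\in\ell^2(F^\infty)$ by $\tilde\xi(t^m)=z(\lambda_0)^m\xi(t)$. Then $(\lambda_0-A(F^\infty))\tilde\xi$ equals $D_F(\lambda_0)\xi$ on $F$ and vanishes elsewhere. Since $\rho(F^\infty)<\lambda_0$,
$$
\langle\xi,D_F(\lambda_0)\xi\rangle=\langle\tilde\xi,(\lambda_0-A(F^\infty))\tilde\xi\rangle>0 .
$$
Hence $F$, with any root, is a core.
\end{proof}

\end{document}
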